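\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Xb}{\mathbf X}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Li}{\mathcal L}
\newcommand{\di}{\,\mathrm d}
\newcommand{\pc}{p_{\rm NC}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{A short proof of the $N$-point asymptotics\\
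for coalescing heavy-tailed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Start a random walk from each site of $\Z$, with symmetric jumps attracted to an
$\al$-stable law, $0<\al\le1$, and let the walks merge when they meet. Yu determined
the large-time behavior of the $N$-point correlation function of this system, with
error bounds. We give a much shorter proof, based on two submartingales and one renewal
inequality. It needs little about the walk beyond the regular variation of its return
probability. It also gives better error exponents under a weaker hypothesis. Two error
clauses of the original statement have to be corrected, and we prove that both
corrections are necessary.
\end{abstract}

\section{Introduction}

In a system of \emph{coalescing random walks}, particles move independently until two
of them share a site, and from then on those two travel as one. Suppose that every site
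is occupied at time $0$. One wants to know how fast the density $\rho_1(t)$ decays, and
how strongly the survivors repel each other.

For simple random walk on $\Z^d$, the first question was answered by Bramson and
Griffeath \cite{BG80}. The density is asymptotic to an explicit multiple of $t^{-1/2}$
for $d=1$, of $t^{-1}\log t$ for $d=2$, and of $t^{-1}$ for $d\ge3$. Van den Berg and
Kesten \cite{BK00,BK02} recovered the last case from an approximate differential
equation.

The second question concerns the probability $\rho_N(\xb,t)$ that $N$ given sites are
all occupied. Lukins, Tribe and Zaboronski \cite{LTZ18} showed that on $\Z^2$
\[
 \rho_N(\xb,t)\sim\rho_1(t)^N\,\pc(\xb,t),
\]
where $\pc(\xb,t)$ is the probability that independent walks from these sites have not
met by time $t$. The asymptotics of $\pc$ in the plane are due to Cox, Merle and
Perkins \cite{CMP10}. Coalescing Brownian motions on the line are treated in
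\cite{MRTZ06}.

Yu \cite{Yu25} carried the method of \cite{LTZ18} over to heavy-tailed walks on $\Z$,
by way of a long series of fine random walk estimates. We know of no other proof of
Yu's theorem. The proof given here dispenses with nearly all of those estimates.

\medskip\noindent\textbf{Notation.}
Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on the jump
kernel, on $N$, on the initial law of the walks and on the exponent $\beta$ below.
Estimates containing them are meant for large times unless a range is stated. SVF
stands for slowly varying function. We write $\Z^N_{\neq}$ for the set of $N$-tuples of
distinct sites, and $\nu=\binom N2$.

\subsection{Model and main result}

Let $p$ be a symmetric probability on $\Z\setminus\{0\}$ whose support generates $\Z$,
and assume that
\begin{equation}\label{jump}
 \sum_{|y|\ge x}p(y)\sim L(x)\,x^{-\al},\qquad 0<\al\le1,\quad L\text{ a SVF}.
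\end{equation}
A particle at $x$ jumps to $y$ at rate $p(y-x)$, and merges with the particle at $y$ if
there is one. Let $\xi_t\in\{0,1\}^\Z$ be the configuration at time $t$, with
$\xi_0\equiv1$; see \cite{Lig05} for the construction. For $\xb\in\Z^N_{\neq}$ put
\[
 \rho_N(\xb,t)=\P\big(\xi_t(x_1)=\dots=\xi_t(x_N)=1\big),\qquad
 \pc(\xb,t)=\P_\xb(\tau>t).
\]
Here $\tau$ is the first time that two of the independent rate $1$ walks
$\Xb=(X^1,\dots,X^N)$ meet.

Let $p_t(y)=\P_0(X_t=y)$ for a single walk $X$. By Gnedenko's local limit theorem
\cite[Thms~2.6.1 and 4.2.1]{IL71}, there is a symmetric $\al$-stable density $g_\al$
with the following properties. The function $B_t:=g_\al(0)/p_t(0)$ is regularly varying
of index $1/\al$, the law of $X_t/B_t$ converges to the one with density $g_\al$, and
\begin{equation}\label{llt}
 tL(B_t)\sim B_t^\al,\qquad \sup_y\big|B_t\,p_t(y)-g_\al(y/B_t)\big|\to0 .
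\end{equation}
(Display \eqref{llt} is used only in Appendix~\ref{S:err}.) As in \cite{Yu25}, set
\[
 l(t)=\int_0^t\frac{\di s}{B_s},\qquad \ell(t)=\frac{B_t\,l(t)}{t}.
\]
The walk is recurrent exactly when $l(\infty)=\infty$. Throughout we fix an arbitrary
$\beta\in(0,\al)$, and we put
\[
 \Ri(t)=\int_t^\infty\frac{\di u}{u\,\ell(u)^{1+\beta}},\qquad
 \ell_*(t)=\inf_{u\ge t}\ell(u).
\]

\begin{theorem}[Density]\label{T:den}
We have
$\displaystyle\rho_1(t)=\frac{g_\al(0)\,l(2t)}{t}\big(1+O(\ell(t)^{-\beta})\big)$.
\end{theorem}

\begin{theorem}[Non-collision probability]\label{T:nc}
If $\Ri(1)<\infty$, then for every $\xb\in\Z^N_{\neq}$ there is $c_\xb\in(0,\infty)$
such that
\[
 \pc(\xb,t)=\frac{c_\xb}{l(2t)^{\nu}}\big(1+O(\Ri(t))\big).
\]
\end{theorem}

\begin{theorem}[$N$-point correlation function]\label{T:npf}
For every $\xb\in\Z^N_{\neq}$,
\begin{equation}\label{fact}
 \rho_N(\xb,t)=\rho_1(t)^N\,\pc(\xb,t)\,\big(1+O(\ell(t)^{-\beta})\big).
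\end{equation}
If $\Ri(1)<\infty$, then with $\Ri_N(t)=\ell(t)^{-\beta}+\Ri(t)$,
\begin{equation}\label{main}
 \rho_N(\xb,t)=\frac{c_\xb\,g_\al(0)^N}{t^N\,l(2t)^{\nu-N}}\big(1+O(\Ri_N(t))\big).
\end{equation}
In each of the following cases $\Ri(1)<\infty$, and $\Ri_N$ may be replaced by the
stated bound.
\begin{itemize}
\item[\rm(1)] If $\al=1$, $l(\infty)=\infty$, and $\ell(t)^K\ge l(t)$ for some $K>0$
 and all large $t$: by $l(t)^{-\beta/K}$.
\item[\rm(2)] If $\al=1$ and $l(\infty)<\infty$: by $\ell_*(t)^{-\beta}$, and for
 $N\le2$ by $\ell(t)^{-\beta}$.
\item[\rm(3)] If $\al<1$: by $t^{-\eta}$, for any $\eta<1-\al$.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{R:comp}
Theorem~1.3 of \cite{Yu25} asserts \eqref{main}, together with
$\rho_N\sim\rho_1^N\pc$, in the same three cases.

In case (1) the error there is $l(t)^{-1/(2K)+\eps}$. Our exponent is twice as large.

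In case (2) the error there is $\ell(t)^{-1/2+\eps}$. Our bound implies this for
$N\le2$. It also implies it for all $N$ as soon as $\ell_*\ge c\,\ell^{1/2}$, for
instance when $\ell$ is comparable to an increasing function. \emph{Without some such
proviso the printed bound is false for every $N\ge3$}
(Proposition~\ref{P:two}). The proof in \cite{Yu25} arrives at the same integral
$\Ri(t)$, but then takes it to be $o(\ell(t)^{-1-\beta})$, which reverses Karamata's
theorem.

In case (3) the theorem announces, and its proof concludes, an error $t^{-\eta}$ for
some $\eta>0$. We prove this with explicit $\eta$. The further words ``for any
$\eta>1/\al-1$'' in that clause cannot be kept (Proposition~\ref{P:three}).
\end{remark}

\subsection{Proof strategy}

Let $\Li$ be the generator of $N$ independent walks. Away from collisions
$\partial_t\rho_N=\Li\rho_N-S$, and negative correlation gives
$0\le S\le-(\rho_1^N)'$. Hence $\rho_N$ and $\rho_1^N-\rho_N$ are \emph{both}
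submartingales along the walks, when time is run backwards. Stopping the first one early
gives the upper bound in \eqref{fact}. Stopping the second one at time $t/2$ gives the
lower bound. The case $N=2$ of \eqref{fact}, averaged over $p$, is a differential
equation for $\rho_1$.

For $\pc$, time reversal gives a sharp upper bound on the collision rate in one line.
For the lower bound, note that two given walks are together at time $T$ with probability
close to $p_{2T}(0)$. We decompose this event at $\tau$. Collisions before $T/2$ account
for at most about the fraction $1-\pc(\xb,T)$ of its probability. The rest must come
from late collisions of this same pair, and this forces the collision rate to be large
enough.

\subsection{Discussion}

The proof in \cite{Yu25} uses gradient bounds for $p_t$, large and local large
deviations, convergence rates for the potential kernel, and estimates for the killed
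walk. It also needs the asymptotic independence of $\Xb_t$ and $\{\tau>t\}$, an
inclusion--exclusion over ancestral lines, and the block argument of \cite{BG80}. None
of these enters the proof below.

The condition $\ell^K\ge l$, whose removal is posed as a problem in \cite{Yu25}, plays
no part in Theorem~\ref{T:den} or in \eqref{fact}. For \eqref{main} it is weakened to
$\Ri(1)<\infty$. This covers the example $L(t)=\exp\{-(\log t)^\kappa\}$ of
\cite{Yu25}, where $\ell(t)\asymp(\log t)^{1-\kappa}$, when $\kappa<1/2$. We do not
settle $\kappa\ge1/2$.

Several ingredients are borrowed. The use of a rate equation for $\rho_1$ comes from
\cite{BK00,BK02}. From \cite{LTZ18} we take the rate equation for $\pc$ with its time
reversal, the device of integrating out a walk that takes no part in a collision, and
the variance bound by negative correlation. Lemma~\ref{L:hit}(i) and its proof are those
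of \cite[Section~2.3]{Yu25}. The hierarchy \eqref{hier} is classical. Inequality
\eqref{up} is the usual union bound over ancestors, as in \cite{MRTZ06,LTZ18}. The order
of the density (Proposition~\ref{P:order}) is known for general transitive chains
\cite{HLYZ22}; we include a short proof. The steps we have not seen elsewhere are the
lower bound \eqref{low}, its combination with Lemma~\ref{L:avg}, and the renewal
inequality of Lemma~\ref{L:ren}.

\medskip\noindent\textbf{Organization.}
Section~\ref{S:rw} collects what we need about one walk. Section~\ref{S:nc} proves
Theorem~\ref{T:nc}, and Section~\ref{S:crw} proves Theorems~\ref{T:den} and
\ref{T:npf}. Appendix~\ref{S:neg} proves the known negative correlation inequality.
Appendix~\ref{S:err} justifies Remark~\ref{R:comp} and is not part of the proof of the
theorems.

\section{Heavy-tailed random walks}\label{S:rw}

We use two standard facts about a locally bounded function $F>0$ that is regularly
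varying of index $\gamma$ \cite[Section~1.5]{BGT89}.
\begin{itemize}
\item \emph{Potter's bound.} If $\kappa>-\gamma$, then $F(u)\le CF(t)(t/u)^\kappa$ for
 large $u\le t$.
\item \emph{Karamata's theorem.} If $\gamma>-1$, then
 $\int_1^tF\sim tF(t)/(1+\gamma)$. If $\gamma<-1$, then
 $\int_t^\infty F\sim tF(t)/|1+\gamma|$. If $\gamma\le-1$, then $\int_1^tF$ is a SVF and
 $tF(t)=o(\int_1^tF)$.
\end{itemize}

\subsection{Transition probability}

The difference $Y$ of two independent walks is a rate $2$ walk with kernel $p$. Define
\[
 h(t)=p_{2t}(0),\quad G(t)=2\int_0^th=g_\al(0)\,l(2t),\quad
 \la(t)=\frac{tG'(t)}{G(t)}=\frac1{\ell(2t)},\quad \de(t)=\la(t)^\beta .
\]
By Karamata's theorem, $G$ is a SVF and $\la(t)\to0$. In particular $\la\le\de$ for
large $t$. All four functions are regularly varying, so multiplying the argument by a
constant changes them by a bounded factor. We use this without comment.

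\begin{lemma}\label{L:rw}
The function $h$ is decreasing, and $p_{2t}(y)\le h(t)$ for all $t\ge0$ and $y\in\Z$.
Moreover:
\begin{enumerate}
\item $h(t-s)\le h(t)(1+Cs/t)$ for $0\le s\le t/2$;
\item $p_{2t}(y)\ge h(t)(1-C_y/t)$ for each $y$;
\item $t\de(t)H(t)\to\infty$ and $\int_1^t\de H\le Ct\,\de(t)H(t)$, for each locally
 bounded SVF $H$;
\item $G(t)\le G(t\de(t))\,(1+C\de(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$p_{2t}(y)=\frac1{2\pi}\int_{-\pi}^\pi e^{-2t(1-\phi(\theta))}\cos(y\theta)\di\theta$,
where $\phi$ is the (real) characteristic function of $p$. This gives the first two
claims and shows that $h$ is convex. Hence $|h'|\le4h(t/4)/t\le Ch(t)/t$ on
$[t/2,\infty)$, which gives (i). Part (ii) follows from $p_2(y)>0$ and
\[
 p_2(y)\big(h(t)-p_{2t}(y)\big)\le\sum_zp_2(z)\big(h(t)-p_{2t}(z)\big)=h(t)-h(t+1).
\]
Part (iii) holds because $\de$ has index $-\beta(1/\al-1)>-1$. For (iv), apply Potter's
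bound to $\la$ with $\kappa=1/\beta-1>1/\al-1$:
\[
 \log\frac{G(t)}{G(t\de(t))}=\int_{t\de(t)}^t\la(u)\frac{\di u}u
 \le C\la(t)\,\de(t)^{1-1/\beta}=C\de(t).\qedhere
\]
\end{proof}

\subsection{First hitting time}

Let $\sigma=\inf\{t\ge0:Y_t=0\}$ and $\psi(t)=\sum_zp(z)\P_z(\sigma>t)$. Decomposing at
the last exit from $0$ gives
\begin{equation}\label{exit}
 \P_y(\sigma\le t)=p_{2t}(y)+2\int_0^tp_{2u}(y)\,\psi(t-u)\di u,\qquad y\in\Z .
\end{equation}
For $y\neq0$, the time $\sigma$ has density $f_y(t)=\E_y[2p(Y_t);\sigma>t]$.

\begin{lemma}\label{L:hit}
{\rm(i)} We have $\psi(t)\le1/G(t)$ for all $t>0$, and
$\psi(t)=(1+O(\la(t)))/G(t)$.

{\rm(ii)} We have $f_y(t)\le2h(t-s)/G(s)$ for all $y\ne0$ and $0<s\le t$.
\end{lemma}

\begin{proof}
Take $y=0$ in \eqref{exit}. Since $\psi$ decreases, $1\ge\psi(t)G(t)$, and so
$\int_0^t\psi\le Ct/G(t)$. The same identity at time $2t$ gives
\[
 1\le h(2t)+\psi(t)G(t)+2h(t)\int_0^t\psi\le\psi(t)G(t)+C\la(t).
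\]
For (ii), reverse time and use the Markov property at time $s$:
\[
 f_y(t)=2\sum_zp(z)\P_z(Y_t=y,\ \sigma>t)\le2\psi(s)\,h(t-s).\qedhere
\]
\end{proof}

\section{First collision time of random walks}\label{S:nc}

Let $\Xb_0$ have any fixed law on $\Z^N_{\neq}$, and put $q(t)=\P(\tau>t)$. Let
$\tau_{ij}$ be the first zero of $Y^{ij}=X^i-X^j$. Exactly one pair meets at time
$\tau$. Therefore
\[
 |q'(t)|=\sum_{i<j}\mu_{ij}(t),\qquad\text{where}\quad
 \mu_{ij}(t)=\E[2p(Y^{ij}_t);\tau>t]
\]
is the density of $\tau$ on the event $\{\tau=\tau_{ij}\}$.

\subsection{The collision rate}

\begin{lemma}[Upper bound]\label{L:haz}
The function $q$ is a SVF, and
\begin{gather}
 \frac{|q'(t)|}{q(t)}\le\nu\,\frac{G'(t)}{G(t)}\,(1+C\de(t)),\label{haz}\\
 q(t\de(t))\le q(t)(1+C\de(t)),\qquad
 \E[\tau;\tau\le t]\le Ct\,\de(t)\,q(t).\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
By the Markov property, $\mu_{ij}(t)\le q(s)\sup_yf_y(t-s)$. So
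Lemma~\ref{L:hit}(ii) gives
\begin{equation}\label{haz0}
 |q'(t)|\le2\nu\,q(s)\,\frac{h(t-2s)}{G(s)},\qquad0<s\le t/2 .
\end{equation}
It remains to compare $q(s)$ with $q(t)$.

We first check that $q(t)\ge t^{-C}$. For this we may take $\Xb_0$ deterministic. Put
$R=t^{2/\al}$. By \eqref{jump}, with probability at least $cR^{-2N}$ each $X^i$ makes
exactly one jump during $[0,1]$, with increment in $[3iR,(3i+1)R)$. The walks have then
not met, and they are more than $R$ apart. By L\'evy's inequality,
$\P_0(\sup_{u\le t}|X_u|\ge R/2)\le2\P_0(|X_t|\ge R/2)$, which tends to $0$ because
$R/B_t\to\infty$. Hence $q(t)\ge cR^{-2N}$.

Now let $q_k=q(4^k)$. By the polynomial lower bound, there is $\theta\in(0,1)$ with
$q_{k+1}\ge\theta q_k$ for infinitely many $k$. If such a $k$ is large, then
\eqref{haz0} with $s=t/4$ gives
\[
 q_{k+2}\ge q_{k+1}-C\la(4^k)\,q_k\ge\big(1-C\la(4^k)/\theta\big)\,q_{k+1}
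 \ge\theta q_{k+1}.
\]
By induction $q_{k+1}\ge\theta q_k$ for all large $k$, so $q(t/4)\le Cq(t)$.

Inequality \eqref{haz0} with $s=t/4$ now reads $|q'|/q\le CG'/G$. Thus
$1\le q(s)/q(t)\le(G(t)/G(s))^C$ for large $s\le t$. So $q$ is a SVF, and
Lemma~\ref{L:rw}(iv) gives the first bound in \eqref{slow}. The second one follows from
$u|q'(u)|\le C\de(u)q(u)$ and Lemma~\ref{L:rw}(iii). Finally, \eqref{haz0} with
$s=t\de(t)$ and Lemma~\ref{L:rw}(i),(iv) give \eqref{haz}.
\end{proof}

\begin{lemma}[Renewal inequality]\label{L:ren}
If $\Xb_0=\xb$ is deterministic, then
\[
 \int_{T/2}^T|q'(u)|\,h(T-u)\di u\ \ge\ \nu\,h(T)\,q(T)\,(1-C\de(T)).
\]
\end{lemma}

\begin{proof}
Fix a pair $ij$ and let $E=\{Y^{ij}_T=0\}$. On $E$ we have $\tau\le T$. By
Lemma~\ref{L:rw}(ii),(iii),
\[
 \P(E)\ge h(T)(1-C/T)\ge h(T)\big(1-C\de(T)q(T)\big).
\]
We split $E$ into three parts.

\emph{(a) An early collision.} By the strong Markov property, Lemma~\ref{L:rw}(i) and
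\eqref{slow},
\[
 \P(E,\ \tau\le T/2)\le\E[h(T-\tau);\tau\le T/2]
 \le h(T)\big(1-q(T)+C\de(T)q(T)\big).
\]

\emph{(b) A late collision of another pair $km$.} One of $i,j$, say $i$, is not in
$\{k,m\}$. The event $\{T/2<\tau=\tau_{km}\le T\}$ is contained in
$F=\{\tau>T/4,\ T/2<\tau_{km}\le T\}$. By the Markov property at $T/4$ and
Lemma~\ref{L:hit}(ii) with $s=T/8$,
\[
 \P(F)\le q(T/4)\,Th(T/8)/G(T/8)\le C\de(T)q(T).
\]
The event $F$ does not involve the increments of $X^i$ after time $T/4$. Integrating
these out first gives
$\P(E\cap F)\le p_{3T/4}(0)\,\P(F)\le Ch(T)\de(T)q(T)$.

\emph{(c) A late collision of the pair $ij$.} By the strong Markov property,
\[
 \P(E,\ T/2<\tau=\tau_{ij}\le T)=\int_{T/2}^T\mu_{ij}(u)\,h(T-u)\di u.
\]

Subtracting (a) and (b) from $\P(E)$ shows that (c) is at least
$h(T)q(T)(1-C\de(T))$. Now sum over the $\nu$ pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{T:nc}}

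Multiply Lemma~\ref{L:ren} by $2$ and integrate over $T\in[t,2t]$. Since $G'=2h$,
Fubini's theorem gives
\[
 G(t)\big(q(t)-q(2t)\big)+\int_{t/2}^t|q'(u)|\big(G(2t)-G(t-u)\big)\di u
 \ge\nu\,q(2t)\big(G(2t)-G(t)\big)(1-C\de(t)).
\]
In the remaining integral, $|q'(u)|\le C\la(t)q(t)/t$ by \eqref{haz}. Also
\[
 \int_0^{2t}\big(G(2t)-G(v)\big)\di v=\int_0^{2t}vG'(v)\di v
 =\int_0^{2t}\la G\le Ct\,\de(t)G(t).
\]
Dividing by $G(t)q(2t)$ and using $G(2t)-G(t)\le\la(t)G(t)$, we obtain
\[
 \frac{q(t)}{q(2t)}-1\ge\nu\Big(\frac{G(2t)}{G(t)}-1\Big)-C\la(t)\de(t).
\]
Both ratios are $1+O(\la(t))$, so passing to logarithms costs only $O(\la(t)^2)$.
Integrating \eqref{haz} over $[t,2t]$ gives the opposite inequality. Hence
$\Lambda=\log(qG^\nu)$ satisfies
\[
 |\Lambda(2t)-\Lambda(t)|\le C\la(t)^{1+\beta}.
\]
By regular variation, $\sum_{k\ge0}\la(2^kt)^{1+\beta}\le C\Ri(t)$. So $\Lambda(2^kt)$
converges to a finite limit within $C\Ri(t)$ of $\Lambda(t)$. The limit does not depend
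on $t$, because $qG^\nu$ is a SVF. Since $G(t)=g_\al(0)l(2t)$, the theorem follows.
\qed

\section{Coalescing heavy-tailed random walks}\label{S:crw}

Write $\rho=\rho_1$, and extend $\rho_N$ by $0$ outside $\Z^N_{\neq}$. We use the
negative correlation inequality
\begin{equation}\label{neg}
 \rho_{N+1}((\xb,z),t)\le\rho_N(\xb,t)\,\rho(t),
\end{equation}
proved in Appendix~\ref{S:neg}. It shows that the deficit
$D_N(\xb,t):=\rho(t)^N-\rho_N(\xb,t)$ is nonnegative.

\subsection{$N$-point correlation function}

\begin{lemma}\label{L:sand}
For all $0\le s\le t$ and any law of $\Xb_0$ on $\Z^N_{\neq}$,
\begin{align}
 \E\rho_N(\Xb_0,t)&\le q(s)\,\rho(t-s)^N,\label{up}\\
 \E\rho_N(\Xb_0,t)&\ge q(s)\,\rho(t)^N
  -\E\big[\rho(t-\tau)^N-\rho(t)^N;\tau\le s\big]
  -\E\big[D_N(\Xb_s,t-s);\tau>s\big].\label{low}
\end{align}
\end{lemma}

\begin{proof}
The event that all of $\xb\in\Z^N_{\neq}$ is occupied is destroyed at rate $N$. It is
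created when $x_i$ is its only empty site and a particle jumps there from some $z$
outside $\xb$. That arrangement has probability
$\rho_N(\xb^{i\to z},t)-\rho_{N+1}((\xb,z),t)$, where $\xb^{i\to z}$ is $\xb$ with $x_i$
replaced by $z$. As $p$ is symmetric, on $\Z^N_{\neq}$ we get
\begin{equation}\label{hier}
 \partial_t\rho_N=\Li\rho_N-S_N,\qquad
 S_N(\xb,t)=\sum_{i,z}p(z-x_i)\,\rho_{N+1}((\xb,z),t),
\end{equation}
where $\Li f(\xb)=\sum_{i,z}p(z-x_i)\big(f(\xb^{i\to z})-f(\xb)\big)$ is the generator
of $\Xb$. For $N=1$ this says
\begin{equation}\label{rate}
 -\rho'(t)=\sum_yp(y)\,\rho_2((0,y),t).
\end{equation}
By \eqref{neg}, $\rho_{N+1}((\xb,z),t)\le\rho(t)^{N-1}\rho_2((x_i,z),t)$. Together with
\eqref{rate} this gives
\begin{equation}\label{S}
 0\le S_N\le-(\rho^N)'.
\end{equation}
So $\partial_tf\le\Li f$ on $\Z^N_{\neq}$, both for $f=\rho_N$ and for $f=D_N$. Since
$f$, $\partial_tf$ and $\Li$ are bounded, Dynkin's formula gives
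\[
 \E f(\Xb_0,t)\le\E f(\Xb_{s\wedge\tau},t-s\wedge\tau).
\]
At a collision, $\rho_N=0$ and $D_N=\rho^N$. Thus $f=\rho_N$ and \eqref{neg} give
\eqref{up}, and $f=D_N$ gives \eqref{low}.
\end{proof}

The last term of \eqref{low} is controlled by the next lemma, which is uniform in the
starting point.

\begin{lemma}\label{L:avg}
For all $\yb\in\Z^N$ and $s,t\ge0$, we have
$\E_\yb D_N(\Xb_s,t)\le C\rho(t)^{N-1}p_s(0)$.
\end{lemma}

\begin{proof}
Put $\theta=p_s(0)/\rho(t)$. As $D_N\le\rho^N$, we may assume $\theta\le1$. Let
\[
 Z_i=\rho(t)^{-1}\sum_zp_s(z-y_i)\,\xi_t(z)-N\theta .
\]
Then $\E[Z_i-1]=-N\theta$. By \eqref{neg},
$\Var Z_i\le\rho(t)^{-1}\sum_zp_s(z)^2\le\theta$. Moreover,
\[
 \E_\yb\rho_N(\Xb_s,t)=\E\sum_{\zb\in\Z^N_{\neq}}\prod_ip_s(z_i-y_i)\,\xi_t(z_i)
 \ge\rho(t)^N\,\E\prod_iZ_i^+ .
\]
Indeed, when we sum over $z_N,\dots,z_1$ in turn, each sum omits fewer than $N$ terms,
of size at most $p_s(0)$. To finish, take expectations in the elementary inequality
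\[
 \prod_iZ_i^+\ge1+\sum_i(Z_i-1)-2^N\sum_i(Z_i-1)^2 .
\]
If the last sum is at most $1$, this inequality follows by expanding
$\prod_i(1+(Z_i-1))$. Otherwise its right side is negative.
\end{proof}

\begin{proposition}[Order of the density]\label{P:order}
We have $\rho(t)\asymp G(t)/t$ and $|\rho'(t)|\le C\rho(t)/t$.
\end{proposition}

\begin{proof}
On the diagonal $x_1=x_2$ we have $\rho_2=S_2=0$, and $\Li\rho_2=2|\rho'|$ by
\eqref{rate}. So on all of $\Z^2$,
\begin{equation}\label{two}
 \partial_t\rho_2=\Li\rho_2-S_2-2|\rho'|\,1_{\{x_1=x_2\}}.
\end{equation}
By \eqref{S}, $\partial_tD_2\le\Li D_2+2|\rho'|1_{\{x_1=x_2\}}$. Apply Dynkin's formula
from $(0,0)$, without stopping, and then Lemma~\ref{L:avg}:
\[
 \rho(t+s)^2=D_2((0,0),t+s)\le C\rho(t)\,p_s(0)+2\int_0^sh(u)\,|\rho'(t+s-u)|\di u .
\]
Integrating over $s\in[0,t]$ gives $t\rho(2t)^2\le CG(t)\rho(t)$. Thus
$m(t)=t\rho(t)/G(t)$ satisfies $m(2t)^2\le Cm(t)$. Being bounded on $[1,2]$, it is
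bounded on $[1,\infty)$.

For the lower bound, let $\Xb_0=(0,y)$ with $y$ drawn from $p$. Then $q=\psi$, and
$\E\rho_2(\Xb_0,t)=|\rho'(t)|$ by \eqref{rate}. So \eqref{up} becomes
\begin{equation}\label{der}
 |\rho'(r+s)|\le\psi(s)\,\rho(r)^2,\qquad r,s\ge0 .
\end{equation}
Hence $\rho(t)\ge\rho(r+t)\ge\rho(r)-J\rho(r)^2$, where $J=\int_0^t\psi\sim t/G(t)$.
Since $\rho$ falls continuously from $1$ to $0$, we can choose $r$ with
$\rho(r)=1/(2J)$. This gives $\rho(t)\ge1/(4J)$.

The bound on $\rho'$ now follows from \eqref{der} with $r=s=t/2$.
\end{proof}

\begin{proposition}[Factorization]\label{P:fact}
For any fixed law of $\Xb_0$ on $\Z^N_{\neq}$,
\[
 \E\rho_N(\Xb_0,t)=\rho(t)^Nq(t)\big(1+O(\de(t))\big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{P:order},
\begin{equation}\label{lip}
 \rho(t-u)^N\le\rho(t)^N(1+Cu/t),\qquad0\le u\le t/2.
\end{equation}
The upper bound follows from \eqref{up} with $s=t\de(t)$, using \eqref{slow} and
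\eqref{lip}.

For the lower bound, use \eqref{low} with $s=t/2$. Its first term is at least
$q(t)\rho(t)^N$. By \eqref{lip} and \eqref{slow}, the first subtracted term is at most
\[
 C\rho(t)^N\,\E[\tau;\tau\le t]/t\le C\de(t)\,q(t)\rho(t)^N.
\]
In the second subtracted term, enlarge $\{\tau>t/2\}$ to $\{\tau>t/4\}$. The Markov
property at $t/4$ and Lemma~\ref{L:avg} then bound it by
\[
 Cq(t/4)\,\rho(t/2)^{N-1}p_{t/4}(0)\le C\la(t)\,q(t)\rho(t)^N,
\]
because $h(t)/\rho(t)\asymp\la(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:den}}

Apply Proposition~\ref{P:fact} to $\Xb_0=(0,y)$ with $y$ drawn from $p$. By
\eqref{rate} and Lemma~\ref{L:hit}(i),
\[
 \Big(\frac1\rho\Big)'=\psi\,(1+O(\de))=\frac{1+O(\de)}G,\qquad\text{while}\qquad
 \Big(\frac tG\Big)'=\frac{1-\la}G .
\]
Integrating the difference with Lemma~\ref{L:rw}(iii) gives
$1/\rho(t)=(t/G(t))(1+O(\de(t)))$. \qed

\subsection{Proof of Theorem~\ref{T:npf}}

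Proposition~\ref{P:fact} with $\Xb_0=\xb$ is \eqref{fact}. Inserting
Theorems~\ref{T:den} and \ref{T:nc} gives \eqref{main}. For the three cases, note that
\[
 \Ri(t)=\int_t^\infty\ell(u)^{-\beta}\,\frac{\di l(u)}{l(u)} .
\]
In case (1), $\ell^{-\beta}\le l^{-\beta/K}$, and so
$\Ri(t)\le(K/\beta)\,l(t)^{-\beta/K}$. In cases (2) and (3),
$\Ri(t)\le\ell_*(t)^{-\beta}\log(l(\infty)/l(t))$. In case (3) we also have
$\ell_*(t)=t^{1/\al-1+o(1)}$, and $\beta(1/\al-1)\uparrow1-\al$ as $\beta\uparrow\al$.

It remains to replace $\ell_*$ by $\ell$ in case (2) when $N\le2$. For $N=1$ this is
Theorem~\ref{T:den}. For $\xb=(0,y)$, put $\Delta(u)=h(u)-p_{2u}(y)$, which is
$O(h(u)/u)$ by Lemma~\ref{L:rw}(ii). Subtracting \eqref{exit} at $y$ from \eqref{exit}
at $0$ gives
\[
 \pc(\xb,t)=\Delta(t)+2\int_0^t\Delta(u)\,\psi(t-u)\di u
 =\frac2{G(t)}\int_0^\infty\Delta+O(\la(t)).
\]
Here we used Lemma~\ref{L:hit}(i) for $u\le t/2$, and
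$\int_{t/2}^\infty\Delta=O(h(t))$ for the rest. Use this estimate in place of
Theorem~\ref{T:nc}. \qed

\appendix
\section{Negative correlation}\label{S:neg}

For two sites, \eqref{neg} is due to Arratia \cite{Arr81}, who used Harris' inequality
\cite{Har77}. Versions for several sites appear in \cite{BK02,LTZ18,Yu25}. The proof
below is Arratia's argument in martingale form.

Construct $\xi$ from Poisson arrows $y\to w$ of rate $p(w-y)$, which the particles
follow. Fix $t$. For finite $A\subset\Z$, let $\zeta^A_u$ be the set of sites at time
$t-u$ from which the arrows lead into $A$ at time $t$. This is the voter model: at an
arrow $y\to w$, the site $y$ copies the membership of $w$. The sets $\zeta^A_u$ increase
with $A$, and disjoint sets stay disjoint. They change only finitely often in bounded
time, since their size is dominated by a Yule process. Finally, $\xi_t(x)=1$ if and only
if $\zeta^{\{x\}}_t\neq\emptyset$.

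Let $x_1,\dots,x_N,z$ be distinct, and let $\mathcal F_u$ be generated by the arrows in
$[t-u,t]$. Put
\[
 U_u=\P\big(\zeta^{\{x_i\}}_t\neq\emptyset\text{ for all }i\mid\mathcal F_u\big),\qquad
 V_u=\P\big(\zeta^{\{z\}}_t\neq\emptyset\mid\mathcal F_u\big).
\]
Then $U_u$ is an increasing function of the sets $\zeta_u^{\{x_i\}}$, and $V_u$ is an
increasing function of $\zeta_u^{\{z\}}$. Both are bounded martingales, and they are
Lipschitz in $u$ between the finitely many jumps of these sets. Hence
\[
 \rho_{N+1}((\xb,z),t)-\rho_N(\xb,t)\rho(t)=\E[U_tV_t]-U_0V_0
 =\E\sum_{u\le t}(U_u-U_{u-})(V_u-V_{u-}).
\]
An arrow that changes both $U$ and $V$ moves one site between $\zeta^{\{z\}}$ and a
single $\zeta^{\{x_i\}}$. One of these two sets grows and the other shrinks, so each term
of the sum is at most $0$. \qed

\section{The two corrections are necessary}\label{S:err}

The first example rests on an effect of three walks: the collisions of one walk with two
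others are positively correlated. Such terms are familiar from renormalization group
computations for vicious walkers \cite{MB93}.

\begin{proposition}\label{P:two}
There is a transient kernel with $\al=1$, and a sequence $t_n\to\infty$, with the
following property. For every $N\ge3$ and $\xb\in\Z^N_{\neq}$, the relative error in
\eqref{main} at time $t_n$ is at least $c\,\ell(t_n)^{-1/5}$ for large $n$.
\end{proposition}

\begin{proof}
Let $\varphi$ be continuous and piecewise linear on $[0,\infty)$, built in stages
$n=2,3,\dots$. In stage $n$ it rises from $n-1$ to $10n$ with slope $1/n$, and then falls
to $n$ with slope $-1/n$. Put $b_t=te^{\varphi(\log t)}$, define a SVF by
$L(b_t)=b_t/t$, and take $p(y)$ proportional to $L(|y|)/y^2$. By \eqref{llt},
$B_t\asymp b_t$. So the walk is transient, and $\la(t)\asymp e^{-\varphi(\log t)}$.

Let $t=t_n$ and $T$ be such that stage $n$ peaks at $\log t$ and ends at $\log T$. Put
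$s=te^{-12n}$ and $a=1-G(t)/G(\infty)$. Then
\[
 \la(t)\asymp e^{-10n},\qquad\la(T)\asymp e^{-n},\qquad a\le Cne^{-n},\qquad
 \int_s^{3t}h\le Cne^{-10n}.
\]
Start $N$ independent walks from $0$. Let $A_{ij}$ be the event that the pair $ij$ meets
after time $t$, and let $\Phi$ be the probability that no $A_{ij}$ occurs. The function
$w(y)=\P_y(\sigma<\infty)$ satisfies
\begin{equation}\label{w}
 \E_0\,w(Y_u+z)=\frac2{G(\infty)}\int_u^\infty p_{2r}(z)\di r .
\end{equation}
In particular $\P(A_{ij})=a$. Also, from any start, $Y$ visits $0$ during $[u,v]$ with
probability at most $C\int_u^{v+1}h$, because a visit lasts one more time unit with
probability $e^{-2}$.

\smallskip
\emph{Step 1: $q(\infty)\ge q(t)\Phi-o(e^{-2n})$, where $q=\pc(\xb,\cdot)$.}
Discard collisions during $[s,s+t]$ and use the Markov property at $s$:
\[
 q(\infty)\ge q(s)\Phi-\sum_i\E\|p_t(\cdot-X^i_s)-p_t\|_1-C\int_s^{3t}h .
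\]
By Lemma~\ref{L:rw},
$\E\|p_t(\cdot-X_s^i)-p_t\|_2^2=2\big(h(t)-p_{2t+s}(x_i)\big)\le Ch(t)s/t$. For $M\ge1$,
truncating the jumps at $MB_t$ and using Chebyshev's inequality gives
\[
 \P_0(|X_t|>MB_t)\le CtL(MB_t)/(MB_t)\le CM^{-1/2}.
\]
The $\ell^1$ norm is twice the sum of $(p_t-p_t(\cdot-X^i_s))^+$. By Cauchy--Schwarz on
$[-MB_t,MB_t]$, its mean is therefore at most $C(Ms/t)^{1/2}+CM^{-1/2}$. For $M=e^{6n}$
this is $O(e^{-3n})$.

\smallskip
\emph{Step 2: $\Phi\ge(1-a)^\nu+v-o(e^{-2n})$, where $v=\Var\P(A_{12}\mid X^1)$.}
The events $A_{ij}$ of disjoint pairs are independent, while
$\P(A_{12}\cap A_{13})=a^2+v$. By Bonferroni's inequality, it suffices to show that any
three of the events occur together with probability $o(e^{-2n})$.

The holding times of $\Xb$ are exponential of rate $N$ and independent of its jump
chain. So the probability that three distinct pairs meet after time $t$, in a given
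order, is at most $N^3$ times the integral over $t\le u_1\le u_2\le u_3$ of the
probability that they are together at the respective times $u_1,u_2,u_3$.

The third pair contains a walk outside the second, and the second contains a walk
outside the first. Integrating these out bounds the integrand by
$h(u_1)\,p_{u_2}(0)\,p_{u_3-u_1}(0)$. The region $u_2-u_1\ge2t$ contributes $O(a^3)$,
and the rest contributes $O(\la(t))$.

\smallskip
\emph{Step 3: $v\ge ce^{-2n}$.}
By \eqref{llt}, we can fix $m$ such that $p_{2r}(z)\le h(r)/2$ for $|z|>mB_T$ and
$r\in[2T,3T]$. Let $\Pi$ count the jumps of $X^1$ during $[T,2T]$ that are longer than
$mB_T$. It is Poisson, with mean $\asymp1$. By the Mecke formula
\cite[Thm~4.1]{LP17}, its covariance with an event is the integral, against the jump
intensity, of the change in probability caused by inserting one such jump. Thus
\[
 \Cov(\Pi,1_{A_{12}})=\int_T^{2T}\sum_{|z|>mB_T}p(z)\,
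 \E_0\big[w(Y_u+z)-w(Y_u);\ Y\neq0\text{ on }[t,u]\big]\di u .
\]
Without the restriction on $Y$, the expectation is at most $-c\la(T)$, by \eqref{w}. The
restriction raises it by at most the probability that $Y$ visits $0$ both in $[t,u]$ and
after $u$. That probability is at most $a^2+C\int_{u-t}^{u+1}h=o(e^{-n})$. So the
covariance is at most $-ce^{-n}$. Since $\Pi$ depends only on $X^1$,
\[
 v\ge\Cov(\Pi,1_{A_{12}})^2/\Var\Pi\ge ce^{-2n}.
\]

By Theorem~\ref{T:nc}, $c_\xb=q(\infty)l(\infty)^\nu>0$. The three steps now give
$q(t)l(2t)^\nu\le c_\xb(1-ce^{-2n})$. With $\beta=1/2$, the errors in
Theorem~\ref{T:den} and in \eqref{fact} are only $O(e^{-5n})$. As
$e^{-2n}\asymp\ell(t)^{-1/5}$, the claim follows.
\end{proof}

\begin{proposition}\label{P:three}
Let $2/3<\al<1$ and $\eta>1/\al-1$. Then \eqref{main} cannot hold with error
$O(t^{-\eta})$ for both $N=1$ and $N=2$.
\end{proposition}

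\begin{proof}
Fix $y$ with $p(y)>0$, and let $\Delta(u)=h(u)-p_{2u}(y)$. The number of jumps equal to
$y$ is Poisson and independent of the other jumps, so
$\|p_{2u}(\cdot-y)-p_{2u}\|_1\le Cu^{-1/2}$. Apply Dynkin's formula to \eqref{two} over
a time $t/2$, from $(0,y)$ and from $(0,0)$, and subtract. Since $\rho_2=O(t^{-2})$ and
$S_2=O(t^{-3})$,
\[
 \rho_2((0,y),t)=2\int_0^{t/2}\Delta(u)\,|\rho'(t-u)|\di u+O(t^{-5/2}).
\]
Now integrate in time. We have $|\rho(\max(t-u,u))-\rho(t)|\le Cu/t^2$, and
$\int_0^\infty u\Delta(u)\di u<\infty$. With $A=2\int_0^\infty\Delta>0$, this gives
\[
 \int_t^\infty\rho_2((0,y),r)\di r
 =2\int_0^\infty\Delta(u)\,\rho(\max(t-u,u))\di u+O(t^{-3/2})
 =A\rho(t)\big(1+O(t^{-1/2})\big).
\]
Both $t^{-1/2}$ and $t^{-\eta}$ are $o(\la(t))$. So \eqref{main} for $N=1,2$, with error
$O(t^{-\eta})$, would imply
\[
 \frac t{G(t)}\int_t^\infty\frac{G(r)}{r^2}\di r=\text{const}+o(\la(t)).
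\]
But integration by parts and Karamata's theorem show that the left side equals
$1+(\al+o(1))\la(t)$. This is a contradiction.
\end{proof}

\end{document}
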